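\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,url,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Red}{\mathcal{R}}
\newcommand{\LR}{\mathcal{LR}}
\newcommand{\tOS}{t\mathcal{OS}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\mathsf{T}}

\title{Matrix quandles and orbit series conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatto, Crans, Nasybullov and Whitney proved that the quandles with bounded trivializing orbit series lie strictly between the reductive and the locally reductive quandles. Their argument uses infinite Burnside groups, the solution of the restricted Burnside problem, and the theory of $3$-Engel groups. We give a short proof using $2\times2$ and $3\times3$ matrices over one commutative ring. The only outside result it needs is the Cayley--Hamilton theorem. The proof produces a nontrivial connected quandle that is $2$-locally reductive, and its finite version answers the closing question of their paper in the negative.
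\end{abstract}

\maketitle

\section{Introduction}

Quandles were defined by Joyce \cite{Joyce} and Matveev \cite{Matveev}, who used them to distinguish knots. Since knot quandles are hard to compare directly, one often maps them to quandles of a more manageable kind, such as those that are close to being trivial. Closeness can be measured by identities, which leads to the classes $\Red_n$ of $n$-reductive quandles and $\LR_n$ of $n$-locally reductive quandles. The two classes contain the same medial quandles \cite{JPSZ}, and reductive quandles have a theory parallel to that of nilpotent groups \cite{Darne}. Bonatto, Crans, Nasybullov and Whitney \cite{BCNW} proposed another measure: a quandle is in $\tOS_n$ if passing to an orbit $n$ times always leaves a single point. The tree formed by these iterated orbits was recently studied in \cite{LNY}.

The main comparison theorem of \cite{BCNW}, Theorem 5.18 there, says that $\Red_n\subset\tOS_n\subset\LR_n$, that the same holds for the unions $\Red_\omega,\tOS_\omega,\LR_\omega$ over all $n$, and that the inclusions are strict. Strictness is the hard part. The original proof, which is the only one we know of, uses a $16$-element quandle given by its table, a non-nilpotent $3$-Engel group together with a structure theorem for such groups, and an infinite simple group of exponent $2^k$ with $k$ large. The last group is obtained from the infiniteness of free Burnside groups and Zelmanov's solution of the restricted Burnside problem.

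Here we replace these three examples by two matrix quandles that can be checked by hand. Both have the operation $x\rhd y=xy^{-1}x$, and both are built from a nonzero commutative nonunital ring $I$ of characteristic $2$ such that $a^2=0$ for all $a\in I$, while $I^2=I$. The main one consists of the matrices
$$\begin{pmatrix}1&p&q\\ p&1&r\\ q&r&1\end{pmatrix},\qquad p,q,r\in I.$$
The first property of $I$ makes this quandle $2$-locally reductive, and the second makes it connected. The same two quandles give strictness of $\Red_n\subset\tOS_n\subset\LR_n$ for every $n\geq2$. We also prove the inclusions themselves directly from the definitions, with no use of congruences or transvection groups.

Several ingredients are known. The operation $xy^{-1}x$ defines the core of a group \cite{Joyce}, and on symmetric matrices it is familiar from the theory of symmetric spaces \cite{Loos}. Bonatto \cite[Corollary 3.14]{Bonatto} characterized local reductivity of involutory quandles by a condition of $2$-power exponent. Spaggiari and Bonatto \cite{SB} described the orbits of a core using the maps $z\mapsto xzx$, which we use too. Matrices over rings with many nilpotent elements are a classical source of nonsolvable groups of bounded exponent \cite{BMW}, and algebras with a basis indexed by sets occur in constructions of Engel elements, for instance in \cite{HT}. Finally, $\tOS_2\not\subseteq\Red_\omega$ can also be deduced from Darn\'e's description \cite{Darne} of free reduced quandles inside Milnor's reduced free groups. We have not found the symmetric matrix example in the literature. Our proofs do not depend on the results just mentioned.

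Section~\ref{prelim} contains the definitions. In Section~\ref{matrix} we construct the ring and the two quandles. In Section~\ref{comparison} we prove the theorem and draw a consequence for finite quandles.

\section{Preliminaries}\label{prelim}

\subsection{Quandles}
A {\it quandle} is a nonempty set $Q$ with a binary operation $\rhd$ such that, for each $a\in Q$, the map $L_a:b\mapsto a\rhd b$ is an automorphism of $(Q,\rhd)$ fixing $a$. These maps generate the group $\Inn(Q)$. The orbit $\Orb(a,Q)$ of $a$ under this group is a subquandle. We call $Q$ {\it connected} if it has only one orbit, and {\it trivial} if $a\rhd b=b$ for all $a,b\in Q$.

The {\it core} $\Core(G)$ of a group $G$ is the quandle on $G$ with
$$x\rhd y=xy^{-1}x.$$
In a core $L_x^2=\mathrm{id}$, so every nonempty subset closed under $\rhd$ is a subquandle.

\subsection{Reductive and locally reductive quandles}
We abbreviate $(\ldots((a\rhd c_1)\rhd c_2)\ldots)\rhd c_n$ to $\langle a;c_1,\dots,c_n\rangle$. Let $n\geq1$. A quandle $Q$ is {\it $n$-reductive} if
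$$\langle a;c_1,\dots,c_n\rangle=\langle b;c_1,\dots,c_n\rangle\qquad\text{for all }a,b,c_1,\dots,c_n\in Q,$$
and it is {\it $n$-locally reductive} if
$$\langle a;\underbrace{b,\dots,b}_{n}\rangle=b\qquad\text{for all }a,b\in Q.$$
These conditions define the classes $\Red_n$ and $\LR_n$. Both increase with $n$, and their unions are $\Red_\omega$ and $\LR_\omega$.

\subsection{Orbit series}
An {\it orbit series} of $Q$ is a sequence $Q=Q_0\supseteq Q_1\supseteq\cdots$ in which each $Q_{i+1}$ is an orbit of the quandle $Q_i$. The {\it principal orbit series} of $b\in Q$ is the one with $Q_{i+1}=\Orb(b,Q_i)$. We write $Q\in\tOS_n$ if $|Q_n|=1$ in every orbit series of $Q$. These classes also increase with $n$, and their union is $\tOS_\omega$. Each of $\Red_1$, $\tOS_1$ and $\LR_1$ is the class of trivial quandles.

\section{Two families of matrix quandles}\label{matrix}

\subsection{The coefficient ring}\label{ring}
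Let $R$ be the vector space over $\mathbb{F}_2$ with basis $t_X$, where $X$ runs over the empty set and the infinite subsets of $\N$. Define a bilinear product by
$$t_Xt_Y=\begin{cases}t_{X\cup Y}&\text{if }X\cap Y=\varnothing,\\ 0&\text{otherwise.}\end{cases}$$
This makes $R$ a commutative associative ring with identity $1=t_\varnothing$. Let $I\neq0$ be the ideal spanned by the $t_X$ with $X$ infinite. By a {\it subring} of $I$ we mean an additive subgroup $J$ closed under multiplication, and $J^m$ denotes the subring spanned by the products of $m$ elements of $J$. We have
\begin{equation}\label{tworules}
a^2=0\ \text{ for all }a\in I,\qquad\qquad I^2=I.
\end{equation}
The first statement holds because squaring is additive in $R$. The second holds because every infinite set is a disjoint union of two infinite sets.

In the rest of this section $J$ is a subring of $I$. The theorem needs only the case $J=I$; other subrings will give finite examples.

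\subsection{Affine matrices}
For $\alpha\in1+J$ and $u\in J$, write $(\alpha,u)$ for the matrix $\left(\begin{smallmatrix}\alpha&u\\0&1\end{smallmatrix}\right)$. Since $\alpha^2=1$, these matrices form a group, with $(\alpha,u)^{-1}=(\alpha,\alpha u)$. Let $P(J)$ be its core. Multiplying out gives
\begin{equation}\label{affine}
(\alpha,u)\rhd(\beta,v)=\bigl(\beta,\;u+\alpha\beta(u+v)\bigr).
\end{equation}

\begin{proposition}\label{P}
The quandle $P(J)$ belongs to $\tOS_2$. If $J^{n+1}\neq0$, then $P(J)\notin\Red_n$.
\end{proposition}

\begin{proof}
By \eqref{affine}, the first coordinate is constant on each orbit, and $(\beta,u)\rhd(\beta,v)=(\beta,v)$. So each orbit is a trivial quandle, and $P(J)\in\tOS_2$.

Choose $s_0,\dots,s_n\in J$ with $s_0\cdots s_n\neq0$. Put $\beta_0=1$, and for $1\leq i\leq n$ put $\beta_i=\beta_{i-1}(1+s_i)$ and $c_i=(\beta_i,0)$. Then $\beta_{i-1}\beta_i=1+s_i$, so \eqref{affine} gives $(\beta_{i-1},u)\rhd c_i=(\beta_i,s_iu)$. Therefore
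$$\langle(1,u);c_1,\dots,c_n\rangle=(\beta_n,\;s_1\cdots s_nu),$$
which takes different values at $u=0$ and $u=s_0$.
\end{proof}

\subsection{Symmetric matrices}
Let $E$ be the $3\times3$ identity matrix and let $E_{ij}$ be the matrix units. If $A\in M_3(J)$, then $A^{10}=0$, since a product of ten of the nine entries of $A$ has a repeated factor. Hence $G(J)=E+M_3(J)$ is a group. Put
$$Q(J)=\left\{\begin{pmatrix}1&p&q\\ p&1&r\\ q&r&1\end{pmatrix}\;:\;p,q,r\in J\right\}\subseteq G(J).$$

\begin{lemma}\label{closed}
The group $G(J)$ acts on $Q(J)$ by $g\cdot z=gzg^\tr$, and $Q(J)$ is a subquandle of $\Core(G(J))$.
\end{lemma}

\begin{proof}
Let $g\in G(J)$ and $z\in Q(J)$. The matrix $gzg^\tr$ is symmetric and lies in $G(J)$. In its diagonal entries the terms with $k\neq l$ cancel in pairs, so by \eqref{tworules}
$$(gzg^\tr)_{ii}=\sum_{k,l}g_{ik}z_{kl}g_{il}=\sum_kg_{ik}^2=1.$$
Thus $g\cdot z\in Q(J)$. For $x,y\in Q(J)$ we have $xy^{-1}x=(xy^{-1})\,y\,(xy^{-1})^\tr$, which therefore lies in $Q(J)$.
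\end{proof}

\begin{proposition}\label{QLR}
The quandle $Q(J)$ belongs to $\LR_2$.
\end{proposition}

\begin{proof}
A symmetric $3\times3$ matrix with diagonal entries $d,d,d$ and off-diagonal entries $p,q,r$ has determinant $d^3+2pqr-d(p^2+q^2+r^2)$. In characteristic $2$ this equals $d^3$ whenever $p^2=q^2=r^2=0$. Let $x,y\in Q(J)$ and let $\lambda$ be an indeterminate. The observation applies to $y$ and to $\lambda y-x$, so
$$\det(\lambda E-xy^{-1})=\det(\lambda y-x)\det(y)^{-1}=(\lambda-1)^3.$$
By the Cayley--Hamilton theorem over the commutative ring $R$, we have $(xy^{-1}-E)^3=0$. Hence $(xy^{-1})^4-E=(xy^{-1}-E)^4=0$, and
\[(x\rhd y)\rhd y=(xy^{-1})^4y=y.\qedhere\]
\end{proof}

\begin{proposition}\label{Qorbit}
The orbit $\Orb(E,Q(J))$ contains $Q(J^2)$. In particular, $Q(I)$ is connected.
\end{proposition}

\begin{proof}
Let $H$ be the subgroup of $G(J)$ generated by $Q(J)$. For $x,z\in Q(J)$ we have $x\cdot z=xzx=L_xL_E(z)$. So $H$ acts by elements of $\Inn(Q(J))$, and the orbit of $E$ contains $gg^\tr$ for every $g\in H$.

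Let $\{i,j,k\}=\{1,2,3\}$ and $a,b\in J$. Put $A=a(E_{ij}+E_{ji})$ and $B=b(E_{jk}+E_{kj})$. Then $AB=abE_{ik}$, and $(A+B)AB=0$ because $a^2=b^2=0$. Hence
$$(E+A)(E+B)=(E+A+B)(E+abE_{ik}).$$
The matrices $E+A$, $E+B$ and $E+A+B$ lie in $Q(J)$, so $E+abE_{ik}\in H$. Taking products, we get $E+cE_{ik}\in H$ for all $c\in J^2$ and $i\neq k$. Thus, for any $p,q,r\in J^2$, the group $H$ contains
$$g=(E+pE_{21})(E+qE_{31})\bigl(E+(r+pq)E_{32}\bigr)=\begin{pmatrix}1&0&0\\ p&1&0\\ q&r+pq&1\end{pmatrix},$$
and
$$gg^\tr=\begin{pmatrix}1&p&q\\ p&1&r\\ q&r&1\end{pmatrix}$$
is an arbitrary element of $Q(J^2)$. The last assertion follows from $I^2=I$.
\end{proof}

\section{Orbit series conditions and reductivity}\label{comparison}

We begin with the inclusions, which are \cite[Proposition 5.13]{BCNW}.

\begin{proposition}\label{inclusions}
For every $n\geq1$ we have $\Red_n\subseteq\tOS_n\subseteq\LR_n$.
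\end{proposition}

\begin{proof}
Let $Q\in\Red_n$, and let $Q_0\supseteq Q_1\supseteq\cdots$ be an orbit series of $Q$. Write $x\sim_ky$ if $\langle x;c_1,\dots,c_k\rangle=\langle y;c_1,\dots,c_k\rangle$ for all $c_1,\dots,c_k\in Q$. This is an equivalence relation, and $\sim_0$ is equality. We claim that $Q_i$ lies in a single $\sim_{n-i}$-class for $0\leq i\leq n$. For $i=0$ this is $n$-reductivity. If it holds for some $i<n$, then all $x,y\in Q_i$ satisfy
$$x\rhd y\ \sim_{n-i-1}\ y\rhd y=y.$$
So the generators of $\Inn(Q_i)$, and hence all its elements, keep each point in its $\sim_{n-i-1}$-class. This proves the claim for $i+1$. The case $i=n$ gives $|Q_n|=1$.

Now let $Q\in\tOS_n$ and $a,b\in Q$, and take the principal orbit series of $b$. If $x\in Q_i$, then $x\rhd b\in\Orb(b,Q_i)=Q_{i+1}$. Starting from $a\in Q_0$ and applying this $n$ times gives $\langle a;b,\dots,b\rangle\in Q_n=\{b\}$.
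\end{proof}

Dihedral quandles separate the different values of $n$, as in \cite[Example 4.1]{BCNW}.

\begin{example}\label{dihedral}
In $D_{2^{n+1}}=\Core(\Z/2^{n+1}\Z)$ we have $a\rhd c=2a-c$, so
$$\langle a;c_1,\dots,c_k\rangle=2^ka-\sum_{i=1}^k2^{k-i}c_i.$$
For $k=n+1$ this does not depend on $a$. For $k=n$, $a=1$ and $c_1=\dots=c_n=0$, it equals $2^n\neq0$. Hence $D_{2^{n+1}}\in\Red_{n+1}\setminus\LR_n$.
\end{example}

We can now prove \cite[Theorem 5.18]{BCNW}.

\begin{theorem}\label{main}
For every $n\geq1$ there are inclusions
$$
\begin{matrix}
\Red_n&\subset&\tOS_n&\subset&\LR_n\\
\cap&&\cap&&\cap\\
\Red_\omega&\subset&\tOS_\omega&\subset&\LR_\omega.
\end{matrix}
$$
All of them are strict, apart from the top row for $n=1$, where each class consists of the trivial quandles.
\end{theorem}

\begin{proof}
The horizontal inclusions follow from Proposition~\ref{inclusions}, and the vertical ones hold by definition.

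By Example~\ref{dihedral}, the quandle $D_{2^{n+1}}$ lies in every class of the bottom row and in no class of the top row. So the vertical inclusions are strict.

Since $I^m=I\neq0$ for all $m$, Proposition~\ref{P} gives $P(I)\in\tOS_2\setminus\Red_\omega$. So $\Red_\omega\neq\tOS_\omega$, and $\Red_n\neq\tOS_n$ for every $n\geq2$.

By Proposition~\ref{Qorbit}, every term of an orbit series of $Q(I)$ equals $Q(I)$, which has more than one element. With Proposition~\ref{QLR} this gives $Q(I)\in\LR_2\setminus\tOS_\omega$. So $\tOS_\omega\neq\LR_\omega$, and $\tOS_n\neq\LR_n$ for every $n\geq2$.
\end{proof}

For finite quandles, membership in $\Red_\omega$, in $\tOS_\omega$ and in $\LR_\omega$ are equivalent \cite[Theorem 3.11]{BCNW}. The closing question of \cite{BCNW} asks whether this equivalence comes with bounds. Does every finite quandle in $\LR_k$ lie in $\tOS_j$ for some $j$ depending only on $k$? Does every finite quandle in $\tOS_j$ lie in $\Red_i$ for some $i$ depending only on $j$? Both answers are negative, already for $k=2$ and $j=2$ respectively.

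\begin{corollary}
For every $n\geq1$, each of the classes $\tOS_2\setminus\Red_n$ and $\LR_2\setminus\tOS_n$ contains a finite quandle.
\end{corollary}

\begin{proof}
Choose $m=2^n\geq n+1$ pairwise disjoint infinite sets $X_1,\dots,X_m\subseteq\N$, and let $J$ be the subring of $I$ generated by $t_{X_1},\dots,t_{X_m}$. Then $J$ is finite and $J^m\neq0$. By Proposition~\ref{P}, $P(J)\in\tOS_2\setminus\Red_n$. By Proposition~\ref{QLR}, $Q(J)\in\LR_2$. An orbit in a subquandle is contained in an orbit of the larger quandle, so Proposition~\ref{Qorbit} shows inductively that the $i$-th term of the principal orbit series of $E$ in $Q(J)$ contains $Q(J^{2^i})$. For $i=n$ this has more than one element, so $Q(J)\notin\tOS_n$.
\end{proof}

\end{document}
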